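\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-existence for a fractional Neumann problem]{A short proof of non-existence for a semilinear fractional Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cinti and Colasuonno proved that the fractional Lin--Ni--Takagi problem has only constant solutions when the diffusion is large. We derive this theorem in a few lines, with no $L^\infty$-estimate, and we include the limiting exponent. We also recover their $L^\infty$-estimate, using neither iteration nor Sobolev embeddings. Finally, we show that radially non-decreasing solutions are constant, so that the accompanying existence theorem does not hold as stated.
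\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\mathbb R^n$, $n\ge1$, be the unit ball, and let $s\in(0,1)$, $d>0$, $q>2$. This note concerns the problem
\begin{equation}\label{P}
\begin{cases}
d(-\Delta)^s u+u=u^{q-1}\quad&\mbox{in }B,\\
u\ge 0&\mbox{in }B,\\
\mathcal N_s u=0&\mbox{in }\mathbb R^n\setminus \overline B.
\end{cases}
\end{equation}
In terms of the kernel $k(x,y):=c_{n,s}|x-y|^{-n-2s}$, with the usual constant $c_{n,s}>0$, the fractional Laplacian and the nonlocal normal derivative of \cite{DROV} are
\[
\begin{aligned}
(-\Delta)^su(x)&=\mathrm{PV}\int_{\mathbb R^n}(u(x)-u(y))\,k(x,y)\,dy,\\
\mathcal N_su(x)&=\int_B(u(x)-u(y))\,k(x,y)\,dy.
\end{aligned}
\]
Solutions are understood in the weak sense recalled in Section \ref{S:prelim}. We write $2^*_n:=\frac{2n}{n-2s}$ if $2s<n$, and $2^*_n:=\infty$ otherwise.

Cinti and Colasuonno \cite[Theorem 1.1]{CC} proved that, if $q<\frac{2^*_n+2}{2}$ and $d$ is large, every solution of \eqref{P} is constant. This is the nonlocal version of a theorem of Ni and Takagi \cite[Theorem 3]{NT}. Our main purpose is to give a simpler proof, which also covers the limiting value of $q$.

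\begin{theorem}\label{thm:nonex}
Let $s\in(0,1)$, $n\ge1$, and let $q$ be a real number with $2<q\le\frac{2^*_n+2}{2}$. Set
\[
d^*:=(q-1)\,S_{2(q-1)},
\]
where $S_r$ is the constant in the Sobolev--Poincar\'e inequality \eqref{SP}. If $d\ge d^*$, the only solutions of \eqref{P} are $u\equiv0$ and $u\equiv1$.
\end{theorem}

In \cite{CC}, a Moser iteration is combined with integral estimates to bound the solutions in $L^\infty$, keeping track of $d$. The equation is then tested with $u$ minus its mean, and Poincar\'e's inequality concludes the proof. Uniform bounds play the same role in the local case \cite{NT,LNT,BGT,Seo} and for the spectral fractional Laplacian \cite{StV,CT}. For the Laplacian on convex domains they were avoided by Dolbeault and Kowalczyk \cite{DK}, through the carr\'e du champ method.

We keep the two test functions of \cite{NT,CC}, namely $1$ and $u$ minus its mean, and remove everything in between. The first one gives the classical bound for $u$ in $L^{q-1}$. The second one produces a potential of size $u^{q-2}$, which we absorb by the inequalities of H\"older and Sobolev. This is a standard device. Our observation is that the $L^{q-1}$-bound is all it requires, as long as $2(q-1)\le2^*_n$.

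The $L^\infty$-estimate \cite[Theorem 1.2]{CC} is thus no longer needed for non-existence. Since it is of independent interest, we give an elementary proof of it too.

\begin{theorem}\label{thm:Linfty}
Let $s\in(0,1)$, $n\ge1$, and $2<q<\frac{2^*_n+2}{2}$. There is $K_\infty=K_\infty(n,s,q)$ such that, for all $d>0$, every solution of \eqref{P} satisfies
\[
\|u\|_{L^\infty(B)}\le K_\infty\max\{1,d^{-\Lambda_q}\},\qquad
\Lambda_q:=\begin{cases}\frac{2^*_n}{2^*_n-2(q-1)}&\mbox{if }2^*_n<\infty,\\ 1&\mbox{if }2^*_n=\infty.\end{cases}
\]
\end{theorem}

Here we integrate the equation over the superlevel sets of $u$ and obtain a differential inequality. The method goes back to Stampacchia \cite{St} and Talenti \cite{T}; see \cite{FV} for fractional Dirichlet problems.

The paper \cite{CC} also contains an existence statement. According to \cite[Theorem 1.4]{CC}, problem \eqref{P} has a non-constant, radial, radially non-decreasing solution whenever
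\begin{equation}\label{range}
0<s\le\frac12\qquad\mbox{and}\qquad 2+d\lambda^+_{2,\mathrm r}<q<\frac{2^*_1+2}{2},
\end{equation}
with $\lambda^+_{2,\mathrm r}$ as in Section \ref{S:prelim}. We give no new proof of this statement, because it turns out to be false.

\begin{theorem}\label{thm:radial}
Let $s\in(0,1)$, $n\ge1$, $d>0$, and $2<q<\frac{2^*_1+2}{2}$. Every solution of \eqref{P} which is radial and radially non-decreasing in $B$ is constant.
\end{theorem}

\begin{remark}
Given $s\le\frac12$ and $2<q<\frac{2^*_1+2}{2}$, condition \eqref{range} holds for all small $d$. Hence Theorem \ref{thm:radial} does contradict \cite[Theorem 1.4]{CC}. For $s>\frac12$, $d=1$ and $q$ large, it also contradicts \cite[Theorem 1.1]{CC0} in the case of the ball. Remark \ref{rem:final} explains where the cone method breaks down.
\end{remark}

The obstruction is purely nonlocal. Abatangelo \cite{A} observed that, once the exterior values of $u$ are eliminated, one gets an operator on $B$ whose kernel diverges logarithmically at $\partial B$; sharp estimates are in \cite[Proposition 2.1]{AFR}. We show that such an operator cannot map a non-constant, radially non-decreasing function to a bounded one.

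Section \ref{S:prelim} fixes the setting and records two standard inequalities. Theorems \ref{thm:nonex} and \ref{thm:Linfty} are proved in Section \ref{S:nonex}, and Theorem \ref{thm:radial} in Section \ref{S:radial}. The only auxiliary result used for Theorem \ref{thm:nonex} is Proposition \ref{prop:SP}.

\section{Preliminaries}\label{S:prelim}

From now on $p:=q-1>1$, and $\|v\|_r:=\big(\fint_B|v|^r\,dx\big)^{1/r}$ is the averaged $L^r$-norm on $B$. We denote by $B_r$ the ball of radius $r$ centered at $0$. Let
\[
\mathcal A(u,v):=\frac12\iint_{\mathbb R^{2n}\setminus(B^c)^2}(u(x)-u(y))(v(x)-v(y))\,k(x,y)\,dx\,dy
\]
and $[v]^2:=\mathcal A(v,v)$. The space $H^s_{B,0}$ consists of the measurable functions $v:\mathbb R^n\to\mathbb R$ with $\|v\|_2+[v]<\infty$. It contains the constants, and it is stable under composition with Lipschitz functions. As in \cite{CC}, a \emph{solution} of \eqref{P} is a non-negative $u\in H^s_{B,0}$ such that, for all $v\in H^s_{B,0}$, we have $u^pv\in L^1(B)$ and
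\begin{equation}\label{weak}
d\,\mathcal A(u,v)+\int_Buv\,dx=\int_Bu^pv\,dx.
\end{equation}
We let $\lambda_2$ be the infimum of $[v]^2/\int_Bv^2\,dx$ among functions with zero mean in $B$. The number $\lambda^+_{2,\mathrm r}$ is the same infimum, restricted to radial functions which are radially non-decreasing in $B$.

\begin{proposition}[Sobolev--Poincar\'e inequality]\label{prop:SP}
For each finite $r\in[2,2^*_n]$ there is $S_r=S_r(n,s)>0$ such that
\begin{equation}\label{SP}
|B|\,\|v\|_r^2\le S_r[v]^2\qquad\mbox{for all }v\in H^s_{B,0}\mbox{ with }\int_Bv\,dx=0.
\end{equation}
\end{proposition}

\begin{proof}
The quantity $[v]$ controls the Gagliardo seminorm of $v$ in $B$. It also controls $\|v\|_2$, since $k\ge c_{n,s}2^{-n-2s}$ on $B\times B$ and $\iint_{B\times B}(v(x)-v(y))^2\,dx\,dy=2|B|\int_Bv^2\,dx$. So \eqref{SP} follows from the continuous embedding $H^s(B)\subset L^r(B)$, valid for all finite $r\in[2,2^*_n]$; see \cite[Theorems 6.7, 6.10 and 8.2]{DPV}.
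\end{proof}

For the $L^\infty$-estimates we use the following geometric fact instead. Part (i) is the version for the ball of an inequality of Savin and Valdinoci, cf. \cite[Lemma 6.1]{DPV}.

\begin{lemma}\label{lem:geom}
There is $c_0=c_0(n,s)>0$ with the following property. If $E\subset B$ is measurable and $\mu:=|E|/|B|\in(0,\frac12]$, the inequality
\begin{equation}\label{geom}
\int_{B\setminus E}k(x,y)\,dy\ge c_0\,\mu^{-\sigma}\qquad\mbox{for a.e. }x\in E
\end{equation}
holds
\begin{itemize}
\item[(i)] with $\sigma=2s/n$, for any such $E$;
\item[(ii)] with $\sigma=2s$, if $E=B\setminus B_r$ for some $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x\in E$ and $\rho:=(2\mu)^{1/n}\le1$. The ball $(1-\rho)x+\rho B$ lies in $B$, contains $x$, and has measure $2|E|$. At least half of it is outside $E$, so the integral is at least $c_{n,s}\,\mu|B|\,(2\rho)^{-n-2s}$.

(ii) Here $1-r\le1-r^n=\mu\le\frac12$. The ball with center $(r-\frac\mu2)\frac{x}{|x|}$ and radius $\frac\mu2$ lies in $B_r$, within distance $2\mu$ from $x$. So the integral is at least $c_{n,s}|B|(\mu/2)^n(2\mu)^{-n-2s}$.
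\end{proof}

\section{Non-existence and $L^\infty$-a priori estimates in the subcritical regime}\label{S:nonex}

We begin with the main result.

\begin{proof}[Proof of Theorem \ref{thm:nonex}]
Let $u$ be a solution, $m:=\fint_Bu\,dx$, and $\phi:=u-m$. The choice $v\equiv1$ in \eqref{weak} gives $\|u\|_p^p=m\le\|u\|_p$, whence
\begin{equation}\label{mass}
m\le\|u\|_p\le1.
\end{equation}
Thus, for $t\in[0,1]$, the non-negative function $u_t:=(1-t)m+tu$ satisfies $\|u_t\|_p\le1$. Since $\phi$ has zero mean, the choice $v=\phi$ gives
\begin{equation}\label{identity}
d[\phi]^2+\int_B\phi^2\,dx=\int_B(u^p-m^p)\phi\,dx=p\int_0^1\!\!\int_Bu_t^{p-1}\phi^2\,dx\,dt.
\end{equation}
The assumption on $q$ reads $2p\le2^*_n$. Therefore, by H\"older's inequality and \eqref{SP},
\[
\int_Bu_t^{p-1}\phi^2\,dx\le|B|\,\|u_t\|_p^{p-1}\|\phi\|_{2p}^2\le S_{2p}[\phi]^2,
\]
and so
\[
(d-pS_{2p})[\phi]^2+\int_B\phi^2\,dx\le0.
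\]
If $d\ge d^*=pS_{2p}$, then $\phi=0$ in $B$, and \eqref{identity} yields $[\phi]=0$. Hence $u=m$ a.e. in $\mathbb R^n$, with $m^p=m$.
\end{proof}

\begin{remark}
The two complements listed in \cite[Remark 1.3]{CC} are also recovered.
\begin{itemize}
\item[(i)] (General nonlinearities) Replace $u^p$ by $f(u)$, where $f\in C^1([0,\infty))$ and $2t\le f(t)\le at^p$ for large $t$, with $2p\le2^*_n$. This includes the class considered in \cite{CC}. For some $C>0$ we have $t+|f(t)|\le3(f(t)-t)+C$ on $[0,\infty)$, so testing with $1$ gives $m+\fint_B|f(u)|\,dx\le C$. Moreover, with $C'$ independent of $m\in[0,C]$,
\[
|f(t)-f(m)|\le C'(1+|f(t)|)^{1-1/p}\,|t-m|\qquad\mbox{for all }t\ge0.
\]
Indeed, $f$ is locally Lipschitz, and $|t-m|\ge t/2\ge c\,(1+|f(t)|)^{1/p}$ for large $t$. H\"older's inequality now bounds $\int_B(f(u)-f(m))\phi\,dx$ by a fixed multiple of $\|\phi\|_{2p}^2$. As above, $u$ is constant if $d$ is large.
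\item[(ii)] (The threshold) For $d\ge1$, Theorem \ref{thm:Linfty} gives $u_t\le K_\infty$ in \eqref{identity}. This yields non-existence also for $d>\max\{1,((q-1)K_\infty^{q-2}-1)/\lambda_2\}$, which is the form of the threshold in \cite{CC}.
\end{itemize}
\end{remark}

We turn to the $L^\infty$-estimate. Note that \eqref{mass} was obtained for arbitrary $q>2$ and $d>0$. We leave $\sigma$ free in the next lemma, in order to use it again in Section \ref{S:radial}.

\begin{lemma}\label{lem:level}
Let $\sigma>0$ be such that $\theta:=1-p(1-\sigma)>0$. Let $u$ be a solution of \eqref{P}, and suppose that \eqref{geom} holds for each set $E_t:=\{x\in B:u(x)>t\}$ with $0<|E_t|\le|B|/2$. Then
\[
\|u\|_{L^\infty(B)}\le K\max\{1,d^{-1/\theta}\},\qquad K=K(c_0,p,\sigma).
\]
\end{lemma}

\begin{proof}
For $t\ge2$ we set $\mu(t):=|E_t|/|B|$ and
\[
F(t):=\frac1{|B|}\int_{E_t}u^p\,dx,\qquad W(t):=\fint_B(u^p-t^p)_+\,dx=F(t)-t^p\mu(t).
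\]
By \eqref{mass}, we have $W\le F\le1$ and $\mu(t)\le t^{-p}F(t)\le\frac12$.

Suppose $\mu(t)>0$, and take $v=\min\{1,(u-t)_+/\varepsilon\}$ in \eqref{weak}. Since $v$ is a non-decreasing function of $u$, the integrand of $\mathcal A(u,v)$ is non-negative. We keep only the pairs with one point in $E_t$ and the other in $B\setminus E_t$. By \eqref{geom},
\[
d\,c_0\,\mu(t)^{-\sigma}\int_{E_t}(u-t)\,v\,dx\le d\,\mathcal A(u,v)\le\int_{E_t}u^p\,dx.
\]
Letting $\varepsilon\to0$, we get
\begin{equation}\label{level}
\fint_B(u-t)_+\,dx\le\frac{\mu(t)^\sigma F(t)}{c_0d}\le\frac{t^{-p\sigma}F(t)^{1+\sigma}}{c_0d},
\end{equation}
which is also true if $\mu(t)=0$. Next, we average over $B$ Taylor's formula
\[
(u^p-t^p)_+=p\,t^{p-1}(u-t)_++p(p-1)\int_t^\infty\tau^{p-2}(u-\tau)_+\,d\tau
\]
and insert \eqref{level}. As $F$ is non-increasing and $p-1-p\sigma=-\theta$, this gives
\[
W(t)\le\frac{C_0}{d\,t^\theta}F(t)^{1+\sigma},\qquad C_0:=\frac p{c_0}\Big(1+\frac{p-1}\theta\Big).
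\]
Hence $W\le\frac12F^{1+\sigma}\le\frac12F$ for $t\ge t_0:=\max\{2,(2C_0/d)^{1/\theta}\}$.

Finally, $W(t)=\int_t^\infty p\tau^{p-1}\mu(\tau)\,d\tau$ is locally Lipschitz, and for a.e. $t\ge t_0$
\[
-tW'=p\,t^p\mu=p(F-W)\ge\tfrac12F\ge\tfrac12W^{\frac1{1+\sigma}}.
\]
With $\alpha:=\frac\sigma{1+\sigma}$, this says that $(W^\alpha)'\le-\frac\alpha{2t}$ as long as $W>0$. Since $W(t_0)\le1$, the function $W$ vanishes at $e^{2/\alpha}t_0$. That is, $u\le e^{2/\alpha}t_0$ a.e. in $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Linfty}]
By Lemma \ref{lem:geom}(i), we may take $\sigma=2s/n$ in Lemma \ref{lem:level}. If $2s<n$, then $\theta=1-2p/2^*_n=1/\Lambda_q>0$. If $2s\ge n$, then $\theta\ge1$, so that $\max\{1,d^{-1/\theta}\}\le\max\{1,d^{-1}\}$.
\end{proof}

\section{$L^\infty$-estimates and non-existence for monotone radial solutions}\label{S:radial}

We call a function \emph{monotone} if its restriction to $B$ is radial and radially non-decreasing. We then write $u(r)$, $0<r<1$, for a non-decreasing representative of its profile. Theorem \ref{thm:radial} follows from an $L^\infty$-bound and a property of the linear problem.

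\subsection{$L^\infty$-bounds for monotone solutions}
The next fact is known from \cite{CC0,CC}. Here it is a consequence of Lemma \ref{lem:level}.

\begin{lemma}\label{lem:bounded}
If $2<q<\frac{2^*_1+2}2$, every monotone solution of \eqref{P} is bounded in $B$.
\end{lemma}

\begin{proof}
Up to null sets, the sets $E_t$ have the form $B\setminus B_r$. By Lemma \ref{lem:geom}(ii) we may take $\sigma=2s$ in Lemma \ref{lem:level}, and the condition $1-p(1-2s)>0$ is the assumption on $q$.
\end{proof}

\subsection{Non-existence of non-constant monotone solutions}

\begin{proposition}\label{prop:linear}
Let $f\in L^2(B)$ be bounded from above. If $u\in H^s_{B,0}$ is monotone and
\begin{equation}\label{linear}
\mathcal A(u,v)=\int_Bfv\,dx\qquad\mbox{for all }v\in H^s_{B,0},
\end{equation}
then $u$ is constant.
\end{proposition}

\begin{proof}
The first two steps reprove what we need from \cite{A,AFR}.

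\emph{Step 1: elimination of the exterior values.} For $|z|>1$ let $\kappa(z):=\int_Bk(y,z)\,dy$. Taking $v\in C_c^\infty(\mathbb R^n\setminus\overline B)$ in \eqref{linear}, we find
\begin{equation}\label{exterior}
u(z)=\frac1{\kappa(z)}\int_Bu(y)\,k(y,z)\,dy\qquad\mbox{for a.e. }z\notin\overline B.
\end{equation}
Let $v\in H^s_{B,0}$ and $D(x,y):=(u(x)-u(y))(v(x)-v(y))$. By \eqref{exterior}, for a.e. $z\notin\overline B$,
\[
\int_BD(x,z)\,k(x,z)\,dx=\frac1{2\kappa(z)}\iint_{B\times B}D(x,y)\,k(x,z)\,k(y,z)\,dx\,dy,
\]
because both sides equal $\int_B(u(x)-u(z))v(x)k(x,z)\,dx$. Suppose now that $D\ge0$ on $B\times B$. We discard the part of $\mathcal A(u,v)$ coming from $B\times B$, and integrate the last identity in $z$. Tonelli's theorem gives
\begin{equation}\label{reduced}
\begin{gathered}
\mathcal A(u,v)\ge\frac12\iint_{B\times B}D(x,y)\,J(x,y)\,dx\,dy,\\
\mbox{where}\quad J(x,y):=\int_{\{|z|>1\}}\frac{k(x,z)\,k(y,z)}{\kappa(z)}\,dz.
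\end{gathered}
\end{equation}

\emph{Step 2: $J$ diverges at the boundary.} Let $1<|z|<2$. For $y\in B$ we have $|z|-1\le|y-z|\le3$. Hence $\kappa(z)\le C(|z|-1)^{-2s}$ and $k(y,z)\ge c_{n,s}3^{-n-2s}$. So, for some $c_1=c_1(n,s)>0$ and all $x,y\in B$,
\[
J(x,y)\ge c_1h(x),\qquad h(x):=\int_{\{1<|z|<2\}}\frac{(|z|-1)^{2s}}{|x-z|^{n+2s}}\,dz.
\]
Fix a unit vector $e$, and let $\Gamma:=\{w\in B:w\cdot e>|w|/2\}$. If $z=e+w$ with $w\in\Gamma$, then $|w|/2<|z|-1<1$. Since $h$ is radial, Fatou's lemma yields
\begin{equation}\label{diverge}
\liminf_{|x|\to1^-}h(x)=\liminf_{r\to1^-}h(re)\ge2^{-2s}\int_\Gamma\frac{dw}{|w|^n}=\infty.
\end{equation}

\emph{Step 3: conclusion.} Suppose that $u$ is not constant in $B$. Then $\gamma:=u(b)-u(a)>0$ for some $0<a<b<1$. Given $r\in(b,1)$, we choose $v\in H^s_{B,0}$ as follows.
\begin{itemize}
\item If $u$ is not constant on $[r,1)$, we take $v:=(u-u(r))_+$.
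\item If $u$ is constant on $[r,1)$, we take any non-negative $v\in C_c^\infty(B\setminus\overline{B_r})$ with $v\not\equiv0$.
\end{itemize}
In both cases $v\ge0$, $v=0$ in $B_r$, $\int_Bv\,dx>0$, and $D\ge0$ on $B\times B$. Furthermore, $D(x,y)\ge\gamma\,v(x)$ for $x\in B\setminus B_r$ and $y\in B_a$. Keeping in \eqref{reduced} only these pairs and the symmetric ones, we obtain
\[
\|f_+\|_{L^\infty(B)}\int_Bv\,dx\ge\mathcal A(u,v)\ge c_1\gamma\,|B_a|\Big(\inf_{B\setminus B_r}h\Big)\int_Bv\,dx.
\]
We divide by $\int_Bv\,dx$ and let $r\to1$. This contradicts \eqref{diverge}. So $u$ is constant in $B$, and then in $\mathbb R^n$ by \eqref{exterior}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
By Lemma \ref{lem:bounded}, the function $f:=(u^p-u)/d$ is bounded in $B$. By \eqref{weak}, $u$ satisfies \eqref{linear}, and Proposition \ref{prop:linear} applies.
\end{proof}

\begin{remark}\label{rem:final}
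We close with two comments on existence.
\begin{itemize}
\item[(i)] (The cone is not invariant) The existence proofs in \cite{CC0,CC} rely on a deformation which preserves the cone of non-negative monotone functions \cite[Lemma 4.8]{CC0}. In the local case \cite{BNW}, such a deformation is available because the solution operator of the linear Neumann problem maps this cone into itself. Here that property fails. Indeed, let $g$ be bounded, non-negative, monotone and non-constant in $B$, and let $u$ be the weak solution of $d(-\Delta)^su+u=g$ in $B$, $\mathcal N_su=0$ outside. If $u$ were in the cone, $(g-u)/d$ would be bounded from above. By Proposition \ref{prop:linear}, $u$ would be constant, and so would $g$.

\item[(ii)] (Solutions without monotonicity) If $2+d\lambda^+_{2,\mathrm r}<q<2^*_n$, the usual variational argument still gives a non-constant radial solution. By the compact embedding $H^s(B)\subset L^q(B)$, the quotient $Q(v):=\big(d[v]^2+\int_Bv^2\,dx\big)/\|v\|_q^2$ has a non-negative minimizer among radial functions. Averaging the test functions over $O(n)$ shows that a multiple of it solves \eqref{P}. It is not constant: for radial $\varphi$ with zero mean,
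\[
Q(1+t\varphi)=Q(1)+t^2\Big(d[\varphi]^2-(q-2)\int_B\varphi^2\,dx\Big)+o(t^2),
\]
and the bracket is negative for a suitable $\varphi$. We leave open whether a non-constant radial solution exists throughout the range \eqref{range} when $q\ge2^*_n$.
\end{itemize}
\end{remark}

\end{document}
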